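\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Summability of orthogonal polynomial series]{The sharp condition for
the summability of orthogonal polynomial series and a problem of Tur\'an}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a weight on $[-1,1]$ with $\rho(x)\ge(1-x^2)^{-1/2}$. We consider
Tur\'an's question whether the expansion of every continuous function in the
corresponding orthogonal polynomials is uniformly $(C,1)$ summable. The answer
is negative. Uniform summability holds for all such weights and all functions
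with modulus of continuity $O(\omega)$ if and only if
\[
\omega(t)=O\bigl(\sqrt t\,\log(1/t)\bigr),\qquad t\to0 .
\]
If this condition fails, then for a generic weight there is such a function with
unbounded Abel means. We find the exact condition for $L^p$ weights as well, and
we prove that for $1\le\rho(x)\sqrt{1-x^2}\le M$ the largest norm of the Fej\'er
means has order $\sqrt{M/\log M}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{q_n\}_{n\ge0}$ be the polynomials orthonormal on $[-1,1]$ with respect to
an integrable weight $\rho$ such that
\begin{equation}\label{tur}
\rho(x)\ge\frac1{\sqrt{1-x^2}} .
\end{equation}
Denote by $S_kf$ the partial sum of degree $k$ of the expansion of $f$ in
$\{q_n\}$. Its Fej\'er and Abel means are
\[
\sigma_nf=\frac1n\sum_{k=0}^{n-1}S_kf,\qquad
A_rf=(1-r)\sum_{k=0}^\infty r^kS_kf,\quad 0<r<1 .
\]
When equality holds in \eqref{tur}, Fej\'er's theorem says that $\sigma_nf\to f$
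uniformly for every continuous $f$. In his list of open problems, Tur\'an
\cite[Problem LXX]{Tu} asked whether \eqref{tur} alone is enough for
this.\footnote{The attribution and the number of the problem are quoted from
memory. The proofs do not depend on them.}

Freud \cite{Fr} had shown in 1952 that a lower bound on the weight makes $q_n^2$
bounded on average, and had deduced strong $(C,1)$ summability from this. His
argument gives Fej\'er's theorem if $\rho(x)\sqrt{1-x^2}$ is also bounded above.
M\'at\'e and Nevai \cite{MN} obtained the averaged bound almost everywhere in the
Szeg\H{o} class; see \cite{Ne} for a survey. The individual polynomials can be
unbounded, as Rakhmanov \cite{Ra} proved in answer to Steklov's conjecture. Their
largest possible size, of order $\sqrt n$, was found by Aptekarev, Denisov and
Tulyakov \cite{ADT1,ADT2}. Unboundedness of the polynomials does not decide
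Tur\'an's question: it occurs for continuous positive weights \cite{Am}, to which
Freud's theorem applies. We know of no earlier answer to the question.

It is convenient to pass to the circle. Put
\[
w(\theta)=\rho(\cos\theta)|\sin\theta|,\qquad d\mu=w\,\frac{d\theta}{2\pi}.
\]
For $1\le p<\infty$, let $\mathcal W_p$ be the set of even $2\pi$-periodic
functions $w\ge1$ that belong to $L^p$. It is a complete metric space with the
$L^p$ distance, and \eqref{tur} means that $w\in\mathcal W_1$. Let
$K_k(\theta,t)$ be the reproducing kernel of the trigonometric polynomials of
degree at most $k$ in $L^2(\mu)$, and write
\[
S_kg(\theta)=\int_{-\pi}^\pi K_k(\theta,t)g(t)\,d\mu(t).
\]
If $w$ is even and $g(\theta)=f(\cos\theta)$, then $S_kg$ is even and
$S_kg(\theta)=S_kf(\cos\theta)$. We use $\sigma_n$ and $A_r$ in both settings.

Since $K_k(\theta,\theta)=\max|T(\theta)|^2/\|T\|_\mu^2$ over $\deg T\le k$, the
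condition $w\ge1$ gives $K_k(\theta,\theta)\le2k+1$. Hence
\begin{equation}\label{ker}
\|K_k(\theta,\cdot)\|_\mu^2=K_k(\theta,\theta)\le 2k+1,\qquad
|K_k(\theta,z)|\le(2k+1)e^{k|\Im z|},\quad z\in\mathbb C .
\end{equation}
Let $\phi_j$ be the orthonormal polynomials of $\mu$ on the unit circle, and set
\[
\phi_j^*(z)=z^j\overline{\phi_j(1/\bar z)},\qquad
Y_j(\theta)=e^{-ij\theta/2}\phi_j^*(e^{i\theta}).
\]
The Christoffel--Darboux formula \cite[Section 2.2]{Si} takes the form
\begin{equation}\label{cd}
K_k(\theta,t)=e^{-ik(\theta-t)}\sum_{j=0}^{2k}\phi_j(e^{i\theta})
\overline{\phi_j(e^{it})}
=\frac{\Im\bigl(\overline{Y_{2k+1}(\theta)}\,Y_{2k+1}(t)\bigr)}
{\sin\frac{\theta-t}2}.
\end{equation}
Here is Freud's estimate in the form that we need.

\begin{lemma}\label{freud}
If $w\ge1$ and $g\in L^2(\mu)$ is real, then
\[
\frac1n\sum_{k<n}|S_kg(0)|\le
C\left(\int_{-\pi}^\pi\frac{n\,g^2(t)}{1+n^2t^2}\,d\mu(t)\right)^{1/2}
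\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
For the part of $g$ supported in $|t|\le1/n$, use \eqref{ker} and
Cauchy--Schwarz. Suppose now that $g$ vanishes there. By \eqref{cd},
\[
|S_kg(0)|\le|\phi_{2k+1}(1)|\,
\left|\int_{-\pi}^\pi\frac{g(t)}{\sin(t/2)}\,Y_{2k+1}(t)\,d\mu(t)\right|.
\]
The functions $Y_{2k+1}$ are orthonormal, because $\phi_{2k+1}^*$ is orthogonal to
$z^{k-l}\phi^*_{2l+1}$ for $l<k$. Also,
$\sum_{k<n}|\phi_{2k+1}(1)|^2\le K_n(0,0)\le3n$. It remains to apply the
Cauchy--Schwarz and Bessel inequalities.
\end{proof}

{\bf Remark.} The weight need not be even in this lemma or in Section 2. By
rotation, the estimates stated at $\theta=0$ therefore apply at every point.
\smallskip

Lemma \ref{freud} gives $\|\sigma_n\|_{C\to C}=O(n^{1/(2p)})$ for
$w\in\mathcal W_p$, and $\|\sigma_n\|_{C\to C}=O(\sqrt M)$ for $1\le w\le M$. We
will show that the exponents in these bounds cannot be lowered, so Tur\'an's
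question has a negative answer. More precisely, the smoothness needed for uniform
summability in $\mathcal W_p$ is given exactly by the function
\[
\Omega_p(t)=t^{\frac1{2p}}\Bigl(\log\frac1t\Bigr)^{\frac{p+1}{2p}} .
\]

The paper is organized as follows. In Section 2 we improve Lemma \ref{freud} by a
logarithmic factor for H\"older functions. Section 3 contains the main result,
Theorem \ref{main}, and the construction of the weights. In Section 4 we find the
sharp order of the constant in Freud's theorem. Two asymptotic lemmas are proved
in the Appendixes.

The logarithm has the following origin. If the kernel $K_n(0,\cdot)$ is large at
$0$, then within distance $c(\log n)/n$ of $0$ it can be very small only on short
intervals, and a H\"older function hardly changes on them. At distance
$C(\log n)/n$ this obstruction disappears. We put a large mass there and choose
the Schur parameters so that the oscillation of \eqref{cd} in $k$ has a
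stationary point. The technique of prescribing one orthogonal polynomial through
a Fej\'er--Riesz factorization and then continuing its Schur parameters is taken
from \cite{ADT1}. Our continuation is of the Wigner--von Neumann type, with a
slowly drifting frequency.

We write $F_1\lesssim F_2$ when $F_1\le CF_2$ with $C$ depending only on the
parameters that have been fixed, and $F_1\sim F_2$ when this holds in both
directions. The expanded functions are real. A modulus of continuity is a
continuous, nondecreasing, subadditive function $\omega\not\equiv0$ with
$\omega(0)=0$. The Banach space $H^\omega$ of functions on $[-1,1]$ has the norm
\[
\|f\|_\omega=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)} .
\]

\section{Small values of the kernel and the upper bound for H\"older functions}

We use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}. Suppose that
$F$ is analytic in $|z|\le2eR$, $F(0)=1$ and $0<\eta<1$. Then
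\[
\log|F(z)|\ge-\Bigl(2+\log\frac{3e}{2\eta}\Bigr)\log\max_{|u|=2eR}|F(u)|
\]
for all $|z|\le R$ outside a family of discs whose radii add up to at most
$4\eta R$.

\begin{lemma}\label{cartan}
There is an absolute constant $C_0\ge1$ with the following property. Let
$\ell\ge1$, $Q\ge2$ and $R=\ell/n$. Let $V$ be an entire function with
$|V(z)|\le4ne^{2n|z|}$ and $|V(0)|\ge ne^{-\ell}$. Then
\[
|V(z)|\ge nQ^{-C_0\ell}
\]
for all $|z|\le4R$ outside a family of discs whose diameters add up to at most
$R/(2Q)$.
\end{lemma}
\begin{proof}
Apply the theorem to $V/V(0)$ with the radius $4R$ and $\eta=1/(64Q)$. The
logarithm of the maximum is at most $\log4+\ell+16e\ell$.
\end{proof}

The next lemma shows that, near $0$, the kernel acts mildly on functions whose
exponential type is much larger than its degree. The bound does not depend on
the size of the weight.

\begin{lemma}\label{type}
Let $w\ge1$, $k<2n$, $1\le\ell\le n/2$, $R=\ell/n$ and $Q\ge2$. Suppose that
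$K=K_k(0,\cdot)$ satisfies $K(0)\ge ne^{-\ell}$. If $G$ is entire and
$|G(z)|\le e^{Qn|\Im z|}$, then
\[
\left|\int_{-a}^aGK\,d\mu\right|\le Q^{C_1\ell}
\]
for some $a\in[2R,3R]$, where $C_1\ge1$ is an absolute constant.
\end{lemma}
\begin{proof}
For nonreal $z$, the function $t\mapsto(K(z)-K(t))\cot\frac{z-t}2$ is a
trigonometric polynomial of degree at most $k$. The reproducing property of $K$
gives
\begin{equation}\label{cauchy}
K(z)\left(\int K(t)\cot\frac{z-t}2\,d\mu(t)-\cot\frac z2\right)
=\int\cot\frac{z-t}2\,d\nu(t),\qquad \nu=K^2\mu-K(0)\delta_0 .
\end{equation}
The total variation of $\nu$ is at most $2K(0)\le8n$.

Apply Lemma \ref{cartan} to $K$. Choose $h\in[R/Q,2R/Q]$ so that the lines
$\Im z=\pm h$ miss the exceptional discs. The set $E$ of those $a\in[2R,3R]$ for
which the lines $\Re z=\pm a$ miss them has measure at least $R/2$. Let
$\gamma_a$ be the boundary of $[-a,a]\times[-h,h]$. It lies in $|z|\le4R$. For
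every $t\in[-\pi,\pi]$,
\[
\frac1{|E|}\int_E\int_{\gamma_a}\Bigl|\cot\frac{z-t}2\Bigr|\,|dz|\,da
\lesssim\frac Rh+\frac1R\iint_{|z|\le4R}\frac{d\Re z\,d\Im z}{|z-t|}\lesssim Q .
\]
So we can fix $a\in E$ for which the function
$t\mapsto\int_{\gamma_a}|\cot\frac{z-t}2|\,|dz|$ is $\mu$-integrable and has
integral $\lesssim Qn$ against $|\nu|$. Multiply \eqref{cauchy} by
$G(z)/(4\pi iK(z))$ and integrate over $\gamma_a$. By Fubini's theorem and the
residue theorem,
\[
\left|\int_{-a}^aGK\,d\mu-G(0)\right|\lesssim
Qn\max_{\gamma_a}\left|\frac GK\right|\le e^{2\ell}Q^{1+C_0\ell}.
\]
Since $|G(0)|\le1$, the lemma follows.
\end{proof}

We will use the following scales here and in Section 4. Given $\delta\in(0,1]$
and $L\ge\delta^{-2}$, put
\begin{equation}\label{scales}
\ell_j=2^{j-j_*}\delta L,\qquad Q_j=\exp(2^{j_*-j}),\qquad 0\le j\le j_*,
\end{equation}
where the integer $j_*$ is determined by $\sqrt L\le\ell_0<2\sqrt L$. Note that
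$Q_j^{\ell_j}=e^{\delta L}$ for all $j$.

\begin{theorem}\label{upper}
Fix $b,\epsilon\in(0,1]$. Let $n\ge n_0(b,\epsilon)$, $L=\log n$ and $w\ge1$. If
$|g|\le1$ and $|g(s)-g(t)|\le(n|s-t|)^b$ for all $s,t$, then
\[
\frac1n\sum_{k<2n}|S_kg(0)|\le C(b,\epsilon)\,(D+n^\epsilon),\qquad
D^2=\int_{-\pi}^\pi\frac{n\,d\mu(t)}{L^2+n^2t^2}.
\]
\end{theorem}
\begin{proof}
Take $\delta=\epsilon/(2C_1)$ in \eqref{scales}. Let $\chi$ be the trapezoid equal
to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Define functions on
$\mathbb R$ by
\[
g_0(t)=g(t)\chi(nt/\ell_0),\qquad
g_j(t)=g(t)\bigl(\chi(nt/\ell_j)-\chi(nt/\ell_{j-1})\bigr),\quad1\le j\le j_*.
\]
They satisfy the assumptions made on $g$, up to a constant factor. For $j\ge1$,
the support of $g_j$ lies in $\ell_j/4\le n|t|\le\ell_j$.

Fix a real Schwartz function $\varphi$ with integral $1$ and spectrum in
$[-1,1]$. Let $G_j$ be the convolution of $g_j$ with $Q_jn\varphi(Q_jnt)$. Then
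$G_j$ is entire, $|G_j(z)|\lesssim e^{Q_jn|\Im z|}$, and
\begin{equation}\label{smooth}
|g_j(t)-G_j(t)|\lesssim Q_j^{-b}\bigl(1+n\dist(t,\supp g_j)\bigr)^{-10}.
\end{equation}
Indeed, we use the H\"older condition if the distance is at most $1/n$, and the
decay of $\varphi$ otherwise. It follows that
\[
|g_j(t)-G_j(t)|\lesssim
Q_j^{-b}\Bigl(\frac L{\ell_j}\Bigr)^2\,\frac{1+n|t|}{L+n|t|}.
\]
To see this, note that the last fraction is always at least $1/L$, which suffices
for $j=0$. For $j\ge1$ and $n|t|\ge\ell_j/8$, it is at least $\ell_j/(9L)$. For
$j\ge1$ and $n|t|<\ell_j/8$, the last factor in \eqref{smooth} is
$\lesssim1/\ell_j$.

By \eqref{scales}, $\sum_jQ_j^{-b}(L/\ell_j)^2\lesssim1$. The function
$g-\sum g_j$ is bounded by $1$ and vanishes for $n|t|\le\delta L/2$. Therefore
\[
\Bigl|g(t)-\sum_jG_j(t)\Bigr|\lesssim\frac{1+n|t|}{L+n|t|},\qquad|t|\le\pi .
\]
By Lemma \ref{freud}, the contribution of $g-\sum G_j$ to the mean is
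$\lesssim D$.

It remains to estimate $S_kG_j(0)=\int_{-\pi}^\pi G_jK\,d\mu$, where
$K=K_k(0,\cdot)$ and $k<2n$. From \eqref{smooth} and $\ell_j\ge\sqrt L$ we get
\[
|G_j(t)|\lesssim\frac{L^{-4}}{L+n|t|}\quad\text{if }n|t|\ge2\ell_j,\qquad
|G_j(t)|\lesssim\frac{L}{L+n|t|}\quad\text{for all }t .
\]
If $K(0)<ne^{-\ell_0}$, then Cauchy--Schwarz gives
$|S_kG_j(0)|\lesssim Le^{-\sqrt L/2}D$. Otherwise, apply Lemma \ref{type} with
$\ell=\ell_j$ and $Q=Q_j$, and use Cauchy--Schwarz outside $[-a,a]$. In both
cases
\[
|S_kG_j(0)|\lesssim n^{\epsilon/2}+L^{-4}D .
\]
There are at most $L$ values of $j$, and the theorem follows.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $1\le p<\infty$ and let $\omega$ be a modulus of continuity.
\begin{itemize}
\item[(a)] If $\omega(t)=O(\Omega_p(t))$ as $t\to0$, then for every
$w\in\mathcal W_p$ and every $f\in H^\omega$,
\[
\lim_{n\to\infty}\ \max_{x\in[-1,1]}\ \frac1n\sum_{k<n}|S_kf(x)-f(x)|=0 .
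\]
\item[(b)] Suppose that $\limsup_{t\to0}\omega(t)/\Omega_p(t)=\infty$, and fix
$x_0\in(-1,1)$. Then for every $w$ in a dense $G_\delta$ subset of
$\mathcal W_p$ there is $f\in H^\omega$ such that
\[
\sup_{0<r<1}|A_rf(x_0)|=\infty .
\]
\end{itemize}
\end{theorem}

{\bf Remark.} The Abel means are averages of the $(C,\alpha)$ means for each
$\alpha\ge0$. So in case (b) the Ces\`aro means of every order are unbounded at
$x_0$. The case $p=1$ is Tur\'an's problem. In particular, Fej\'er's theorem
holds for all weights \eqref{tur} and all $f\in\operatorname{Lip}\alpha$ if and
only if $\alpha\ge1/2$.\smallskip

We first reduce part (b) to a construction on one scale.

\begin{lemma}\label{block}
Fix $\theta_0\in(0,\pi)$ and an even, continuous, $2\pi$-periodic function
$w_0>1$. For large $M$ and any integer $N\ge M$, put
\[
L=10\log M,\qquad d=L/N,\qquad\Delta=[\theta_0+d,\theta_0+12d].
\]
There are an even continuous weight $w$ and an even function $g$ with the
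following properties.
\begin{itemize}
\item[1.] $1\le w\le2M$ everywhere, and $w\le2w_0$ on $[0,\pi]\setminus\Delta$.
\item[2.] $w(\theta)\to w_0(\theta)$ as $M\to\infty$ for each
$\theta\in[0,\pi]\setminus\{\theta_0\}$, uniformly in $N$.
\item[3.] $|g|\le1$, $|g(s)-g(t)|\le N|s-t|$, and $g=0$ on
$[0,\pi]\setminus\Delta$.
\item[4.] For the weight $w$, we have
$\sup_r|A_rg(\theta_0)|\ge c(\theta_0,w_0)\sqrt{M/L}$ with $c(\theta_0,w_0)>0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The function $F(\theta)=f(\cos\theta)$ has modulus of continuity
$O(\Omega_p)$. Let $T$ be its convolution with the Jackson kernel of degree at
most $n$. Then $|F-T|\lesssim\Omega_p(1/n)$, and the modulus of continuity of
$F-T$ is at most twice that of $F$. Moreover,
$\Omega_p(t)\lesssim(nt)^{1/(4p)}\Omega_p(1/n)$ for $t\le1/n$. Hence Theorem
\ref{upper}, with $b=\epsilon=1/(4p)$, applies to a fixed multiple of
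$(F-T)/\Omega_p(1/n)$. Since $S_kT=T$ for $k\ge n$, we obtain
\begin{equation}\label{dyadic}
\frac1n\sum_{n\le k<2n}|S_kF(\theta)-F(\theta)|\lesssim
\Omega_p(1/n)\bigl(D(\theta)+n^{1/(4p)}\bigr),
\end{equation}
where
\[
D^2(\theta)=\frac1{\log n}\int_{-\pi}^\pi\frac{h}{h^2+t^2}\,
w(\theta+t)\,\frac{dt}{2\pi},\qquad h=\frac{\log n}n .
\]
By H\"older's inequality, the integral is $\lesssim h^{-1/p}\|w\|_p$. Splitting
$w$ into a bounded function and a function of small $L^p$ norm, we see that it is
$o(h^{-1/p})$ uniformly in $\theta$. Thus $D(\theta)=o(1/\Omega_p(1/n))$, and
\eqref{dyadic} tends to zero uniformly. Summation over dyadic blocks proves (a).

(b) For $B\in\mathbb N$, let $\mathcal O_B$ be the set of $w\in\mathcal W_p$ such
that $|A_rf(x_0)|>B$ for some $r$ and some $f$ with $\|f\|_\omega\le1$. Each
$S_kf(x_0)$ depends continuously on $w$, and
$|S_kf(x_0)|\lesssim\sqrt{(k+1)\|w\|_1}\,\|f\|_\infty$ by \eqref{ker}. So
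$A_rf(x_0)$ is continuous in $w$, and $\mathcal O_B$ is open.

We claim that $\mathcal O_B$ is dense. It is enough to approximate an even
continuous $w_0>1$. Fix $\epsilon\in(0,1)$ and apply Lemma \ref{block} with
\[
\theta_0=\arccos x_0,\qquad M=\epsilon\,(N/\log N)^{1/p}.
\]
Then $M^pd\le10\epsilon^p$. Properties 1 and 2 and dominated convergence give
$\limsup_{N\to\infty}\|w-w_0\|_p\lesssim\epsilon$. Write
$g(\theta)=f_1(\cos\theta)$. The interval $\Delta$ stays away from $0$ and $\pi$,
so property 3 and the subadditivity of $\omega$ yield
\[
|f_1(x)-f_1(y)|\lesssim\min(1,N|x-y|)\le\frac{2\omega(|x-y|)}{\omega(1/N)} .
\]
Thus $f=c\,\omega(1/N)f_1$ has $\|f\|_\omega\le1$ for some $c>0$ independent of
$N$. By property 4,
\[
\sup_r|A_rf(x_0)|\gtrsim\omega(1/N)\sqrt{\frac M{\log M}}
\ge\sqrt\epsilon\ \frac{\omega(1/N)}{\Omega_p(1/N)} .
\]
The right-hand side is unbounded in $N$ by the assumption and the monotonicity of
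$\omega$. As $\epsilon$ is arbitrary, the claim follows. By Baire's theorem,
$\bigcap_B\mathcal O_B$ is a dense $G_\delta$ set. For each $w$ in it, the
Banach--Steinhaus theorem in $H^\omega$ provides the required function.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
Below, $o(1)$ refers to $M\to\infty$ and is uniform in $N$ and $\theta$. For
$\theta\in[0,\pi]$ we use the local coordinate
\[
\xi=(\theta-\theta_0)/d .
\]

{\bf 1. Choice of $\phi_N^*$.} Let $W$ be the even function given on $[0,\pi]$ by
\[
W=M^{-1/2}\ \text{ if }2\le\xi<7,\qquad W=M^{-1}\ \text{ if }7\le\xi\le11,\qquad
W=1/w_0\ \text{ otherwise.}
\]
Put $l=\lceil\log M\rceil$, $h=\lfloor N/l\rfloor$ and
\[
\mathcal K(\theta)=\left(\frac{\sin(h\theta/2)}{h\sin(\theta/2)}\right)^{2l}.
\]
This is a nonnegative trigonometric polynomial of degree at most $N$ with maximum
$1$. By Bernstein's inequality, its integral over the period is at least $1/N$.
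Since $\mathcal K(\theta)\le(\pi/(h|\theta|))^{2l}$ and $hd\to10>\pi e$, its
integral over $d\le|\theta|\le\pi$ is
$\lesssim de^{-2l}/l\lesssim M^{-2}/N$. Normalize $\mathcal K$ to have integral
$1$. Its mass outside $[-d,d]$ is then $O(M^{-2})$.

By the Fej\'er--Riesz theorem, $W*\mathcal K=|P(e^{i\theta})|^2$, where $P$ is a
polynomial of degree at most $N$ with no zeros in $|z|\le1$ and $P(0)>0$. Its
coefficients are real because $W*\mathcal K$ is even. We write $|P|$ for
$|P(e^{i\theta})|$. For large $M$ we have $1/M\le W\le1/w_0$, so
\begin{equation}\label{P1}
M^{-1}\le|P|^2\le 1/w_0+o(1)
\end{equation}
everywhere. The bound on the tail of $\mathcal K$ gives
\begin{equation}\label{P2}
|P|^2=(1+o(1))\cdot
\begin{cases}
M^{-1/2},&\xi\in[3,6],\\
M^{-1},&\xi\in[8,10],\\
1/w_0,&\xi\notin[1,12].
\end{cases}
\end{equation}

{\bf 2. Choice of the Schur parameters.} Take $\beta\in\{0,\pi/2\}$ and a small
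$\eta\in(0,1/200]$. The number $\eta$ will depend only on $w_0$, and $\beta$ will
be chosen in step 4. Define a function $\Gamma$ on $[N,2N]$ by
\[
\Gamma(N+Ns)=\beta+N(1+s)\theta_0+L\Bigl(4s+\frac{s^2}2\Bigr),\qquad0\le s\le1 .
\]
Thus $\Gamma'(N+Ns)=\theta_0+d(4+s)$. Put $u_N=P$ and, for $N\le j<2N$,
\begin{equation}\label{rec}
\alpha_j=-2\eta d\cos\Gamma(j+1),\qquad
u_{j+1}(z)=\frac{u_j(z)-\alpha_jz^{j+1}u_j(1/z)}{\sqrt{1-\alpha_j^2}} .
\end{equation}
Each $u_j$ is a real polynomial of degree at most $j$ with $u_j(0)>0$. By
Rouch\'e's theorem, it has no zeros in $|z|\le1$. Our weight is
\[
w(\theta)=|u_{2N}(e^{i\theta})|^{-2}.
\]
For this Bernstein--Szeg\H{o} weight, $\phi^*_{2N}=u_{2N}$. Relation \eqref{rec}
is the Szeg\H{o} recursion, in which $\phi^*_{j+1}$ determines both $\alpha_j$
and $\phi_j^*$ (see \cite[Sections 1.5 and 1.7]{Si} for these facts). Hence
$\phi_j^*=u_j$ for $N\le j\le2N$.

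Let $y(s)=y(s,\theta)$, $0\le s\le1$, be the solution of
\begin{equation}\label{ode}
y'=L(-i\lambda y+\eta\bar y),\qquad\lambda(s)=\frac{\xi-4-s}2,\qquad
y(0)=e^{i\beta/2}e^{-iN(\theta-\theta_0)/2}P(e^{i\theta}).
\end{equation}
Lemma \ref{A} in Appendix A shows that, for $\theta\in[0,\pi]$ and $N\le j\le2N$,
\begin{equation}\label{approx}
\bigl|Y_j(\theta)-e^{-i\Gamma(j)/2}y(j/N-1,\theta)\bigr|\le N^{-1/2}|P| .
\end{equation}
If $\xi\notin[3,6]$, then $|\lambda|\ge1/2$. In this case define
$\tau,\kappa,\Phi,\zeta$ by
\begin{equation}\label{sub}
\tanh2\tau=-\frac\eta\lambda,\quad
\kappa=\sign(\lambda)\sqrt{\lambda^2-\eta^2},\quad
\Phi(s)=\int_0^s\kappa,\quad y=\zeta\cosh\tau+i\bar\zeta\sinh\tau .
\end{equation}
Lemma \ref{B} in Appendix B gives, with absolute constants,
\begin{equation}\label{wkb}
\zeta(s)=\zeta(0)\bigl(e^{-iL\Phi(s)}+O(1/L)\bigr),\qquad
\tau=O\bigl(\eta/\dist(\xi,[4,5])\bigr).
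\end{equation}

{\bf 3. Bounds on the weight.} Equation \eqref{ode} implies that $|y(1)|/|P|$ lies
between $e^{-\eta L}$ and $e^{\eta L}$, and $e^{\eta L}\le M^{1/20}$. For
$\xi\in[3,6]$, formulas \eqref{P2} and \eqref{approx} therefore give
$M^{2/5}\lesssim w\lesssim M^{3/5}$. For the other $\xi$, formulas \eqref{approx}
and \eqref{wkb} give
\[
w=|P|^{-2}\Bigl(1+O\bigl(\eta/\dist(\xi,[4,5])\bigr)+o(1)\Bigr).
\]
Recall that $\min w_0>1$. If $\eta$ is small enough, properties 1 and 2 now follow
from \eqref{P1} and \eqref{P2}. We also get
\begin{equation}\label{heavy}
w\ge M/2\quad\text{on}\quad
J=\bigl[\theta_0+\tfrac{17}2d,\ \theta_0+\tfrac{19}2d\bigr].
\end{equation}

{\bf 4. The averaged kernel.} Fix a real smooth function $\psi$ supported in
$(0,1)$ and equal to $1$ on $[\frac14,\frac34]$. Put
\[
U(t)=\frac2N\sum_k\psi\Bigl(\frac{2k+1}N-1\Bigr)K_k(\theta_0,t).
\]
This is a real trigonometric polynomial of degree at most $N$, and
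$|U|\lesssim N$ by \eqref{ker}.

Let $t\in J$ have local coordinate $\xi$. We give the index $0$ to the quantities
in \eqref{ode} and \eqref{sub} that correspond to $\theta_0$, and the index $1$
to those that correspond to $t$. By \eqref{P2},
\[
\Pi:=|y_0(0)y_1(0)|\sim M^{-1/2}.
\]
Substitute \eqref{approx} into \eqref{cd}; the factors $e^{-i\Gamma(j)/2}$
cancel. By \eqref{ode} and \eqref{wkb}, the product $\bar y_0y_1$ is $O(\Pi)$ and
its derivative is $O(L\Pi)$. Replacing the Riemann sum by the integral, we get
\begin{equation}\label{U}
U(t)\sin\frac{\theta_0-t}2=\int_0^1\psi\,\Im(\bar y_0y_1)\,ds+O(N^{-1/2}\Pi).
\end{equation}
Multiplying out the expressions for $y_0$ and $y_1$ in \eqref{sub} gives
\[
\Im(\bar y_0y_1)=\cosh(\tau_1-\tau_0)\Im(\bar\zeta_0\zeta_1)
+\sinh(\tau_1-\tau_0)\Re(\zeta_0\zeta_1).
\]
Here $\lambda_0=-(4+s)/2$ is negative and $\lambda_1=(\xi-4-s)/2$ is positive, and
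$\kappa_1-\kappa_0\ge1$. By \eqref{wkb} and one integration by parts, the first
term contributes $O(\Pi/L)$ to \eqref{U}. The second term contributes
\[
\Re\bigl(\zeta_0(0)\zeta_1(0)Z\bigr)+O(\Pi/L),\qquad
Z=\int_0^1\psi\,\sinh(\tau_1-\tau_0)\,e^{-iL(\Phi_0+\Phi_1)}\,ds .
\]
The derivative of $\Phi_0+\Phi_1$ is $\kappa_0+\kappa_1$. It vanishes only at
$s=\xi/2-4\in[\frac14,\frac34]$, and $-2\le(\kappa_0+\kappa_1)'\le-1$. Since
$\tau_0>0>\tau_1$, the amplitude does not vanish at this point. The phase and the
amplitude are smooth functions of
$(s,\xi)\in[0,1]\times[\frac{17}2,\frac{19}2]$ that do not depend on $M$, $N$ or
$\beta$. By the stationary phase formula,
\[
|Z|\sim L^{-1/2}\quad\text{uniformly in }t\in J .
\]

Next, $\zeta_0(0)\zeta_1(0)=y_0(0)y_1(0)(1+O(\eta))$, and
$e^{-i\beta}y_0(0)y_1(0)$ does not depend on $\beta$. So there is a real function
$\vartheta$, independent of $\beta$, such that
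\[
U(t)\sin\frac{\theta_0-t}2
=\Pi\,|Z|\,\bigl(\cos(\beta+\vartheta(t))+O(\eta)+o(1)\bigr).
\]
The constant in $O(\eta)$ is absolute, and we fix $\eta$ so small that this term
is at most $1/4$ in modulus. For one of the two values of $\beta$, we have
$|\cos(\beta+\vartheta)|\ge1/\sqrt2$ on a set $J'\subset J$ of measure at least
$d/2$. Choose this value. Then $|U|\gtrsim d^{-1}(ML)^{-1/2}$ on $J'$.

At the point $-t$, the denominator in \eqref{cd} is bounded away from zero, and
$|Y_j(-t)|=|Y_j(t)|$. Hence $|U(-t)|\lesssim M^{-1/2}$. As $d\sqrt L\to0$, the
function $\widetilde U(t)=U(t)+U(-t)$ satisfies
\begin{equation}\label{big}
|\widetilde U(t)|\gtrsim\frac1{d\sqrt{ML}}\gtrsim\frac NM,\qquad t\in J' .
\end{equation}

{\bf 5. Choice of $g$.} We have $|\widetilde U(z)|\lesssim Ne^{N|\Im z|}$. Apply
Jensen's formula in the disc of radius $2d$ centered at a point of $J'$. By
\eqref{big}, the number of zeros of $\widetilde U$ in $J$ is
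$\lesssim\log M+Nd\lesssim L$. Let $\mathcal Z$ consist of these zeros and the
endpoints of $J$. Define
\[
g(t)=\sign\widetilde U(t)\cdot\min\bigl(1,N\dist(t,\mathcal Z)\bigr),\qquad t\in J.
\]
Put $g=0$ on the rest of $[0,\pi]$ and extend $g$ evenly. Property 3 holds. Since
$\#\mathcal Z\lesssim Nd$, there is a constant $c>0$ such that $|g|\ge c$ on $J$
outside a set of measure $d/4$. Also, $\widetilde Ug\ge0$. Write
$b_k=S_kg(\theta_0)$. From \eqref{heavy} and \eqref{big},
\begin{equation}\label{window}
\frac2N\sum_k\psi\Bigl(\frac{2k+1}N-1\Bigr)b_k
=\int_J\widetilde Ug\,d\mu\gtrsim\sqrt{\frac ML}.
\end{equation}

{\bf 6. The Abel means.} We use Karamata's approximation argument. The support of
$g$ has $\mu$-measure $\lesssim Md$ and lies at distance at least $d$ from
$\theta_0$. By Lemma \ref{freud}, $\sum_{k<n}|b_k|\lesssim\sqrt{nM/d}$ for every
$n$. Summation by parts gives
\begin{equation}\label{taub}
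\frac1N\sum_{k\ge0}e^{-k/N}|b_k|\lesssim\sqrt{\frac ML}.
\end{equation}
Let $\epsilon>0$. By the Weierstrass theorem in the variable $e^{-v}$, there is a
finite sum such that
\[
\Bigl|\psi(2v-1)-\sum_{j\ge1}c_je^{-jv}\Bigr|\le\epsilon e^{-v},\qquad v\ge0 .
\]
Use this in \eqref{window} with $v=(k+\frac12)/N$. For $r=e^{-j/N}$ we have
$N(1-r)\ge1/2$, so $N^{-1}|\sum_kr^kb_k|\le2|A_rg(\theta_0)|$. Together with
\eqref{taub}, this yields
\[
\sqrt{\frac ML}\lesssim\epsilon\sqrt{\frac ML}
+\Bigl(\sum_j|c_j|\Bigr)\sup_r|A_rg(\theta_0)| .
\]
The implied constant does not depend on $\epsilon$, $M$ or $N$. Fixing a small
$\epsilon$, we obtain property 4.
\end{proof}

{\bf Remark.} If we take $M=\log N$ in Lemma \ref{block}, then $w\to w_0$ in every
$L^p$ with $p<\infty$. The same category argument, in the complete metric space
$\bigcap_{p<\infty}\mathcal W_p$ and with $C[-1,1]$ in place of $H^\omega$, shows
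that Fej\'er's theorem fails for a weight that belongs to all these classes.

\section{The Fej\'er means and the bounded weights}

For bounded $w$, Fej\'er's theorem holds, and it is natural to ask how the norms
of the means depend on the upper bound. Consider the extremal quantity
\[
\Lambda(M)=\sup\Bigl\{\|\sigma_n\|_{C[-1,1]\to C[-1,1]}:\ n\ge1,\quad
1\le\rho(x)\sqrt{1-x^2}\le M\Bigr\}.
\]
Freud's estimate gives $\Lambda(M)\lesssim\sqrt M$.

\begin{theorem}
For $M\ge2$, we have
\[
\Lambda(M)\sim\sqrt{\frac M{\log M}}
\]
with absolute constants.
\end{theorem}
\begin{proof}
Since $1\le\Lambda(M)\lesssim\sqrt M$, we can assume that $M$ is large. For the
lower bound, apply Lemma \ref{block} with $\theta_0=\pi/2$, $w_0=2$ and $M/2$ in
place of $M$. Then use the identity
$A_r=(1-r)^2\sum_{n\ge1}nr^{n-1}\sigma_n$.

For the upper bound, it is enough to estimate $\int|V|\,d\mu$, where
$V=\frac1n\sum_{k<n}K_k(0,\cdot)$ and $1\le w\le M$ is not necessarily even. By
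convexity and \eqref{ker},
\begin{equation}\label{V2}
\|V\|^2_\mu\le V(0)\le n .
\end{equation}
For any measurable $E\subset[-\pi,\pi]$, Lemma \ref{freud} with
$g=\mathbf 1_E\sign V$ gives
\begin{equation}\label{VE}
\int_E|V|\,d\mu\lesssim\left(M\int_E\frac{n\,dt}{1+n^2t^2}\right)^{1/2}.
\end{equation}
Take $L=\log M$ and $\delta=1/(4C_0)$ in \eqref{scales}, and let
$I=\{t\in[-\pi,\pi]:n|t|\le\delta L\}$. By \eqref{VE}, the complement of $I$
contributes $O(\sqrt{M/L})$.

If $V(0)<ne^{-\ell_0}$, then \eqref{V2} and Cauchy--Schwarz give
\[
\int_I|V|\,d\mu\lesssim\bigl(MLe^{-\sqrt L}\bigr)^{1/2}\lesssim\sqrt{M/L}.
\]
Otherwise, let $E=\{t\in I:|V(t)|<nM^{-1/4}\}$. By \eqref{V2},
\[
\int_{I\setminus E}|V|\,d\mu\le n^{-1}M^{1/4}\|V\|_\mu^2\le M^{1/4}.
\]
Since $Q_j^{C_0\ell_j}=M^{1/4}$, Lemma \ref{cartan} shows that
$E\cap\{n|t|\le\ell_j\}$ has length at most $\ell_j/(nQ_j)$. Therefore
\[
\int_E\frac{n\,dt}{1+n^2t^2}\le\frac{\ell_0}{Q_0}
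+\sum_{j=1}^{j_*}\frac4{\ell_jQ_j}\lesssim\frac1L ,
\]
and \eqref{VE} completes the proof.
\end{proof}

\section{Appendix A}

Here we compare the recursion \eqref{rec} with the equation \eqref{ode}. We use
two lemmas of van der Corput \cite[Lemmas 4.2 and 4.8]{Ti}. Let $\Theta$ be a
real function with monotone derivative on $[x_1,x_2]$, and let $c>0$. If
$|\Theta'|\ge c$, then $\int_{x_1}^{x_2}e^{i\Theta}=O(1/c)$. If
$|\Theta'|\le2\pi-c$, then
\[
\sum_{x_1<j\le x_2}e^{i\Theta(j)}=\int_{x_1}^{x_2}e^{i\Theta(x)}\,dx+O_c(1).
\]

\begin{lemma}\label{A}
If $\eta\le1/200$ and $N\ge M\ge M_0(\theta_0)$, then \eqref{approx} holds.
\end{lemma}
\begin{proof}
Fix $\theta\in[0,\pi]$. Put $a=\eta d$ and $\Theta_\pm(x)=x\theta\pm\Gamma(x)$,
and write $u_j$ for $u_j(e^{i\theta})$. The function
$v(x)=e^{i\Theta_-(x)/2}y(x/N-1)$ solves
\[
v'=ae^{i\Theta_-}\bar v,\qquad v(N)=u_N ,
\]
and \eqref{approx} says that $|u_j-v(j)|\le N^{-1/2}|P|$. Both $|u_j|$ and $|v|$
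are bounded by $B=e^{3aN}|P|$. Hence
\begin{align*}
u_{j+1}&=u_j+c_j\bar u_j+O(a^2B),&
c_j&=a\bigl(e^{i\Theta_-(j+1)}+e^{i\Theta_+(j+1)}\bigr),\\
v(j+1)&=v(j)+\widetilde c_j\,\overline{v(j)}+O(a^2B),&
\widetilde c_j&=a\int_j^{j+1}e^{i\Theta_-(x)}\,dx .
\end{align*}
The derivatives $\Theta'_\pm$ are monotone. For large $M$ we have
$|\Theta_-'|\le\pi$, and $\Theta_+'$ takes values in
$[\theta_0,\pi+\theta_0+5d]$, which stays away from $0$ and $2\pi$. By the quoted
lemmas, all partial sums of $c_j-\widetilde c_j$ are $O(a)$. Since
$|u_{j+1}-u_j|\lesssim aB$, summation by parts gives
\[
\Bigl|\sum_{N\le k<j}(c_k-\widetilde c_k)\bar u_k\Bigr|\lesssim(a+Na^2)B .
\]
So the errors $e_j=|u_j-v(j)|$ satisfy
\[
e_j\le a\sum_{N\le k<j}e_k+C(a+Na^2)B .
\]
Recall that $aN=10\eta\log M$. By Gronwall's inequality,
\[
e_j\lesssim(a+Na^2)e^{4aN}|P|\lesssim L^2N^{-1}M^{1/5}|P| .
\]
As $M\le N$, this gives $e_j\le N^{-1/2}|P|$ for large $M$.
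\end{proof}

\section{Appendix B}

The substitution \eqref{sub} is the usual adiabatic diagonalization of
\eqref{ode}. We verify that the error is uniform in $\xi$.

\begin{lemma}\label{B}
If $\eta\le1/200$, $L\ge1$ and $\xi\notin[3,6]$, then \eqref{wkb} holds on $[0,1]$
with absolute constants.
\end{lemma}
\begin{proof}
We have $|\lambda|\ge\frac12\dist(\xi,[4,5])\ge\frac12$ and $\lambda'=-\frac12$.
This gives the bound on $\tau$. It also shows that $\tau'$, $\tau''$, $\kappa'$
and $1/\kappa$ are bounded by an absolute constant.

Consider the real-linear maps $\mathcal Cz=i\bar z$ and
$\mathcal Az=-i\lambda z+\eta\bar z$. Then $\mathcal C^2=1$,
$\mathcal{CA}=-\mathcal{AC}$, $y=e^{\tau\mathcal C}\zeta$ and
$y'=L\mathcal Ay$. By the choice of $\tau$,
\[
e^{-\tau\mathcal C}\mathcal Ae^{\tau\mathcal C}z=\mathcal Ae^{2\tau\mathcal C}z
=-i(\lambda\cosh2\tau+\eta\sinh2\tau)z+(\lambda\sinh2\tau+\eta\cosh2\tau)\bar z
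=-i\kappa z .
\]
Therefore $\zeta'=-iL\kappa\zeta-i\tau'\bar\zeta$, and the function
$X=e^{iL\Phi}\zeta$ satisfies $X'=-i\tau'e^{2iL\Phi}\bar X$. Gronwall's
inequality gives $|X|+|X'|\lesssim|X(0)|$. Finally,
\[
X(s)-X(0)=-\frac1{2L}\int_0^s\frac{\tau'\bar X}{\kappa}\,
d\bigl(e^{2iL\Phi}\bigr).
\]
The function $\tau'\bar X/\kappa$ and its derivative are $O(|X(0)|)$. Integration
by parts gives $X(s)=X(0)(1+O(1/L))$, which is the first formula in \eqref{wkb}.
\end{proof}

\end{document}
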